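\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Dg}{Dg}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[The global Riemannian center of mass]{On Finding the Global Riemannian Center of Mass Beyond the Convexity Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard guarantees for computing the global Riemannian center of mass assume that the data lie in a ball of at most the convexity radius. We determine how far this assumption can be relaxed on the compact manifolds most used in practice. On rotation groups, unitary groups and Grassmannians there is a sharp threshold. If the data lie within angle $\rho<\pi/2$ of a point in the \emph{operator} norm, then the global center is unique, and constant step-size gradient descent converges to it at a linear rate that depends only on $\rho$. This allows data at distances up to half the diameter of the manifold from that point. For every $\rho>\pi/2$, approximating the minimal cost within some constant factor is NP-hard. On the sphere $\mathbb{S}^n$ no assumption on the data is needed: $k$ steps of gradient descent from a random point come within $O(1/n+1/\sqrt{k})$ of the global minimum, except with exponentially small probability. For every $\eta>0$, reaching accuracy $n^{-1-\eta}$ is NP-hard. The main tools are a global comparison inequality for the squared distance between unitary matrices and a volume expansion estimate for the gradient step.
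\end{abstract}

\maketitle

\section{Introduction and Outline}

The Riemannian center of mass, or Fr\'echet mean, of finitely many points in a Riemannian manifold $M$ is a global minimizer of the weighted sum of their squared distances. It is the basic notion of average for directions, rotations, subspaces and shapes, and it is usually computed by gradient descent with a constant step-size.

On a compact manifold the cost is neither smooth nor convex, and it can have local minimizers that are not global. The classical remedy is to assume that the data lie in a ball of radius at most
\[
r_{\mathrm{cx}}=\tfrac12\min\{\mathrm{inj}\,M,\ \pi/\sqrt{\Delta}\},
\]
where $\Delta$ is an upper bound on the sectional curvatures. Then the center is unique \cite{Afsari}. Afsari, Tron and Vidal \cite{ATV} proved that gradient descent finds it when the curvature is constant and nonnegative, and obtained weaker results in general. In high dimensions the assumption is severe. The diameter of $SO(n)$ is of order $\sqrt n\,r_{\mathrm{cx}}$, so a small perturbation of every rotation angle already leaves the ball. On a sphere, a single outlier can violate the assumption.

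This paper determines what can be computed beyond such balls. Section \ref{sec:prelim} gives the background, formulates two questions and reviews prior work.

Section \ref{sec:matrix} treats matrix manifolds. In Subsection \ref{sec:comparison} we prove a lower bound for the squared distance that is valid on the whole unitary group (Theorem \ref{thm:comparison}). It gives an eigenvalue test that certifies a critical point as the global center. In Subsection \ref{sec:hemi} we introduce matrix hemispheres. In Subsection \ref{sec:conv} we prove the first main result, Theorem \ref{thm:matrix}: data in a matrix hemisphere have a unique global center, and gradient descent converges to it linearly, with a step-size and a rate that do not depend on the dimension. On $SO(n)$, for example, it suffices that \emph{each} rotation angle of the data be less than $\pi/2$. The classical condition asks the same of the Euclidean norm of the whole vector of angles.

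Section \ref{sec:sphere} treats arbitrary data on $\mathbb{S}^n$. Every local center is within $2/(n-1)$ of optimal (Proposition \ref{prop:local}). The second main result, Theorem \ref{thm:sphere}, shows that randomly initialized gradient descent approaches this order of accuracy at a rate independent of the data and of the dimension.

Section \ref{sec:hard} shows that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm improves on the angle $\pi/2$ in the first result (Theorem \ref{thm:hardmatrix}) or on the exponent of $n$ in the second (Theorem \ref{thm:hardsphere}). Section \ref{sec:conc} lists some remaining problems.

\section{Preliminaries, two questions, and prior work}\label{sec:prelim}

\subsection{Preliminaries on matrix manifolds and gradient descent}

\subsubsection{Notation}
For complex $n\times n$ matrices put $\langle A,B\rangle=\re\tr(A^*B)$. The Frobenius, operator and trace norms are $\|\cdot\|$, $\|\cdot\|_\infty$ and $\|\cdot\|_1$. We write $\re A=(A+A^*)/2$ and $\im A=(A-A^*)/(2i)$, and $\succeq$ is the semidefinite order. Let
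\[
\bb(s)=s\cot s\quad(|s|<\pi),\qquad \bb(0)=1 .
\]
This function is even and decreases on $[0,\pi)$, and $\bb(s)\ge\cos s$ on $[0,\pi/2]$. We use the elementary bounds
\begin{equation}\label{eq:elem}
\delta-\sin\delta\le\tfrac{\pi}{2}(1-\cos\delta),\qquad \delta^2\le\tfrac{\pi^2}{2}(1-\cos\delta)\qquad(0\le\delta\le\pi).
\end{equation}
We also use Schur's theorem that an entrywise product of positive semidefinite matrices is positive semidefinite, and the following case of Lieb's concavity theorem \cite{Lieb}.

\begin{theorem}\label{thm:lieb}
For every matrix $K$, the function $A\mapsto\tr(A^{1/2}KA^{1/2}K^*)$ is concave on the positive semidefinite matrices.
\end{theorem}

\subsubsection{Admissible matrix manifolds}
Give $U(n)$ the metric induced by $\langle\cdot,\cdot\rangle$. If $X^*Y$ has eigenvalues $e^{i\theta_j}$ with $|\theta_j|\le\pi$, then $d^2(X,Y)=\sum_j\theta_j^2$. Define the \emph{operator angle}
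\[
\angle(X,Y)=\max_j|\theta_j| .
\]
If $X+Y$ is invertible, then $Y=Xe^{i\Theta}$ for a unique Hermitian $\Theta$ with $\|\Theta\|_\infty<\pi$. In that case $s\mapsto Xe^{is\Theta}$ is the only minimizing geodesic from $X$ to $Y$.

\begin{definition}
A closed submanifold $M\subset U(n)$ is \emph{admissible} if any two of its points are joined, inside $M$, by a minimizing geodesic of $U(n)$.
\end{definition}

An admissible manifold is totally geodesic, and its Riemannian distance is $d$.

\begin{example}\label{ex:spaces}
The groups $U(n)$ and $SO(n)$ are admissible. So are the real and complex Grassmannians, if the subspace with orthogonal projector $\Pi$ is represented by $I-2\Pi$. The nonzero $\theta_j$ are then plus and minus twice the nonzero principal angles, so $d$ is a constant multiple of the usual distance. This case includes projective spaces and Kendall's planar shape spaces. Block diagonal products of admissible manifolds are admissible.
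\end{example}

\subsubsection{The center of mass and gradient descent}
Given data $x_1,\dots,x_N\in M$ and positive weights $w_l$ with sum $1$, let
\[
f(x)=\frac12\sum_{l=1}^N w_l\,d^2(x,x_l),\qquad f^*=\min_M f .
\]
A \emph{global center} is a point where $f=f^*$, and a \emph{local center} is any local minimizer. Off the cut loci of the data, $f$ is smooth and $\nabla f(x)=-\sum_l w_l\exp_x^{-1}x_l$. The algorithm we study is
\begin{equation}\label{eq:gd}
x^{k+1}=\exp_{x^k}\big(-t\nabla f(x^k)\big).
\end{equation}
On admissible manifolds and on spheres, $\exp_x$ is $1$-Lipschitz. Hence $d(\exp_xu,x_l)\le\|u-\exp_x^{-1}x_l\|$, and for every tangent vector $u$,
\begin{equation}\label{eq:upper}
f(\exp_xu)\le f(x)+\langle\nabla f(x),u\rangle+\tfrac12\|u\|^2 .
\end{equation}
In particular, even if a step crosses a cut locus,
\begin{equation}\label{eq:descent}
f(x^{k+1})\le f(x^k)-t(1-t/2)\|\nabla f(x^k)\|^2 .
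\end{equation}
On matrix manifolds we denote the data by $U_l$. At a point $X$ with every $X+U_l$ invertible, we write
\[
U_l=Xe^{i\Theta_l},\qquad \bar\Theta=\sum_lw_l\Theta_l .
\]
Then $\|\nabla f(X)\|=\|\bar\Theta\|$, and the step \eqref{eq:gd} is $X\mapsto Xe^{it\bar\Theta}$.

\subsection{Two questions}
The radius $r_{\mathrm{cx}}$ cannot in general be enlarged, but a metric ball may be a region of the wrong shape. Moreover, a failure of uniqueness does not by itself make minimization hard. We therefore ask:
\begin{enumerate}
\item How widely can the data be spread before the global center becomes hard to compute?
\item With no assumption on the data, how close to $f^*$ does \eqref{eq:gd} come from a typical initial point, and can another efficient algorithm do better?
\end{enumerate}
The second question is a quantitative counterpart of the problem of global behavior left open in \cite{ATV}.

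\subsection{Prior work}
Uniqueness in balls is due to Karcher \cite{Karcher}, Kendall \cite{Kendall} and Afsari \cite{Afsari}; see \cite{BF} for spheres. Convergence of gradient descent for localized data is studied in \cite{Le,Groisser,ATV,LWWY}. Operator-type norms were already used by Grove, Karcher and Ruh \cite{GKR} to construct a center of mass for sufficiently concentrated data in compact groups. Convexity of the squared distance on operator norm balls is studied by Miglioli \cite{Miglioli}. Convexity of the individual terms of $f$ is available only for $\rho\le\pi/4$ in our notation, and it does not compare $f$ with its values outside the ball.

For unrestricted data there is an exact algorithm on the circle \cite{HH}, and simulated annealing converges asymptotically on compact symmetric spaces \cite{AM}. Mixon, Needham and Willey \cite{MNW} recently studied optimality certificates in orbit spaces and proved NP-hardness of the Fr\'echet mean in $\mathbb{R}^d/\pm$. Growth inequalities with constants built from $r\cot r$ appear in the work of Sch\"otz \cite{Schotz} on spaces of curvature bounded above, and we do not claim the scalar inequality \eqref{eq:scalar} as new.

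Three ideas in Section \ref{sec:sphere} have relatives elsewhere. Proposition \ref{prop:local} resembles the bound of \cite{MMMO} for local optima of rank-constrained semidefinite programs. The injectivity argument is modeled on $c$-concavity in optimal transport \cite{McCann}. The use of volume expansion to obtain almost global convergence is in the spirit of Rantzer \cite{Rantzer}.

\section{Convergence on Matrix Manifolds (A Sharp Result)}\label{sec:matrix}

\subsection{A global comparison inequality}\label{sec:comparison}
Let $\Theta$ be Hermitian, with eigenvalues $\theta_j\in(-\pi,\pi)$. Using an orthonormal eigenbasis of $\Theta$, define a self-adjoint operator $\Lambda_\Theta$ on Hermitian matrices by
\begin{equation}\label{eq:Lambda}
(\Lambda_\Theta W)_{jk}=\bb\Big(\frac{\theta_j+\theta_k}{2}\Big)W_{jk}.
\end{equation}
The Hessian of $\frac12 d^2$ has the same form, with $\theta_j-\theta_k$ in place of $\theta_j+\theta_k$. With this change of sign, and with the modulus of the displacement as argument, the second order expansion becomes a global lower bound.

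\begin{theorem}\label{thm:comparison}
Let $X,Y\in U(n)$ and $U=Xe^{i\Theta}$ with $\|\Theta\|_\infty<\pi$. Put $W=\big((Y-X)^*(Y-X)\big)^{1/2}$. Then
\begin{equation}\label{eq:comparison}
\tfrac12d^2(Y,U)\ \ge\ \tfrac12d^2(X,U)-\langle\Theta,\im(X^*Y)\rangle+\tfrac12\langle W,\Lambda_\Theta W\rangle .
\end{equation}
Moreover, $A\mapsto\langle A^{1/2},\Lambda_\Theta A^{1/2}\rangle$ is convex on the positive semidefinite matrices.
\end{theorem}

\begin{proof}
By left invariance we may take $X=I$. For $|\theta|\le\pi$, termwise integration gives
\[
\int_0^1\log|1+re^{i\theta}|\,\frac{dr}{r}=\sum_{k\ge1}\frac{(-1)^{k+1}\cos k\theta}{k^2}=\frac{\pi^2}{12}-\frac{\theta^2}{4}.
\]
Put $D=Y-I$ and $K_r=r(U+rI)^{-1}$, so that $I+rU^*Y=(I+rU^*)(I+K_rD)$. Summing over eigenvalues,
\begin{equation}\label{eq:logdet}
\tfrac12d^2(Y,U)-\tfrac12d^2(I,U)=-\int_0^1 2\log|\det(I+K_rD)|\,\frac{dr}{r}.
\end{equation}
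Since $D$ is normal, $D=W^{1/2}VW^{1/2}$ for a unitary $V$ commuting with $W$. Thus $K_rD$ has the same eigenvalues as $C=W^{1/2}K_rW^{1/2}V$. Applying $\log s\le s-1$ to the squared singular values of $I+C$ gives
\begin{equation}\label{eq:carleman}
2\log|\det(I+K_rD)|\le\|I+C\|^2-n=2\re\tr(K_rD)+\tr(WK_rWK_r^*).
\end{equation}
Let $h(\theta)=2\log(2\cos(\theta/2))$. For $|\theta|<\pi$,
\begin{equation}\label{eq:int}
2\int_0^1\frac{dr}{e^{i\theta}+r}=h(\theta)-i\theta .
\end{equation}
Since $\re D=-W^2/2$, it follows that
\[
\int_0^12\re\tr(K_rD)\,\frac{dr}{r}=-\tfrac12\tr\big(h(\Theta)W^2\big)+\langle\Theta,\im Y\rangle .
\]
Therefore \eqref{eq:logdet} and \eqref{eq:carleman} give \eqref{eq:comparison}, provided that for all Hermitian $W$,
\begin{equation}\label{eq:form}
\langle W,\Lambda_\Theta W\rangle=\tr\big(h(\Theta)W^2\big)-2\int_0^1\tr(WK_rWK_r^*)\,\frac{dr}{r}.
\end{equation}

To verify this identity, put $u=e^{i\theta_j}$, $v=e^{-i\theta_k}$ and $s=(\theta_j+\theta_k)/2$. After symmetrizing in $j$ and $k$, the coefficient of $|W_{jk}|^2$ on the right is
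\[
\frac{h(\theta_j)+h(\theta_k)}2-\re\int_0^1\frac{2r\,dr}{(u+r)(v+r)} .
\]
For $s\ne0$ we have $u/(u-v)=\frac12-\frac i2\cot s$. By partial fractions and \eqref{eq:int}, the integral equals
\[
\big(\tfrac12-\tfrac i2\cot s\big)\big(h(\theta_j)-i\theta_j\big)+\big(\tfrac12+\tfrac i2\cot s\big)\big(h(\theta_k)+i\theta_k\big).
\]
Its real part is $\frac12(h(\theta_j)+h(\theta_k))-s\cot s$, so the coefficient is $\bb(s)$. The case $s=0$ follows by continuity. This proves \eqref{eq:form}. The convexity assertion follows from \eqref{eq:form} and Theorem \ref{thm:lieb}.
\end{proof}

For a data set, write $\Lambda=\sum_lw_l\Lambda_{\Theta_l}$. This operator depends on the base point $X$. Averaging \eqref{eq:comparison} gives a certificate that does not require the data to be localized.

\begin{corollary}\label{cor:cert}
Let $M$ be admissible, and let $X\in M$ be a zero of $\nabla f$ with every $X+U_l$ invertible. If $\lambda$ is the smallest eigenvalue of $\Lambda$, then
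\[
f(Y)\ge f(X)+\tfrac\lambda2\|Y-X\|^2\qquad(Y\in M).
\]
Thus $X$ is a global center if $\lambda\ge0$, and the only one if $\lambda>0$.
\end{corollary}

\subsection{Matrix hemispheres}\label{sec:hemi}

\begin{definition}
Let $M$ be admissible and let $Z$ be any matrix with $\|Z\|_\infty\le1$. The \emph{hemisphere} of $Z$ and its caps are
\[
\cH=\{X\in M:\re(Z^*X)\succ0\},\qquad \cH_\gamma=\{X\in M:\re(Z^*X)\succeq\gamma I\}\quad(0<\gamma\le1).
\]
\end{definition}

For $Z=O\in M$ and $\rho<\pi/2$, we have $\cH_{\cos\rho}=\{X:\angle(O,X)\le\rho\}$. Since $Z$ need not be unitary, deciding whether given data lie in some hemisphere is a semidefinite feasibility problem. If $X,U\in\cH$, then $\re(Z^*(X+U))\succ0$, so $X+U$ is invertible. Hence $f$ is smooth on any hemisphere that contains the data.

\begin{proposition}\label{prop:order}
Suppose the data lie in $\cH_\gamma$, and let $X\in\cH$. Write $Z^*X=P+iQ$ with $P,Q$ Hermitian, and put $E=\frac12(\bar\Theta Q+Q\bar\Theta)$. Then there is a Hermitian matrix $\Psi$ with $0\preceq\Psi\preceq I$ such that
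\begin{equation}\label{eq:order}
\gamma I+E\ \preceq\ \Lambda P\ \preceq\ P-\Psi P-P\Psi .
\end{equation}
\end{proposition}

\begin{proof}
By averaging, it suffices to treat a single data point $U=Xe^{i\Theta}$. Work in an eigenbasis of $\Theta$ and put $s_{jk}=(\theta_j+\theta_k)/2$. The matrix $\re(Z^*U)\succeq\gamma I$ is unitarily similar to
\[
R=\re\big(e^{i\Theta/2}(P+iQ)e^{i\Theta/2}\big),\qquad R_{jk}=P_{jk}\cos s_{jk}-Q_{jk}\sin s_{jk}.
\]
The matrix with entries
\[
\frac{s_{jk}}{\sin s_{jk}}=\int_0^\infty\frac{e^{i\theta_j/2}}{e^{i\theta_j}+r}\cdot\frac{e^{-i\theta_k/2}}{e^{-i\theta_k}+r}\,dr
\]
is a Gram matrix, and its diagonal entries are at least $1$. By Schur's theorem, its entrywise product with $R$ is at least $\gamma I$. That product is $\Lambda_\Theta P-\frac12(\Theta Q+Q\Theta)$, which proves the first inequality.

For the second, put $\psi=1-\bb$. The partial fraction expansion of the cotangent gives
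\[
\psi(s)=\sum_{k\ge1}\frac{2s^2}{k^2\pi^2-s^2}=\int_0^\infty(\cosh sx-1)\sum_{k\ge1}2k\pi e^{-k\pi x}\,dx .
\]
We also have
\[
\cosh(\alpha+\beta)-\cosh\alpha-\cosh\beta+1=(\cosh\alpha-1)(\cosh\beta-1)+\sinh\alpha\sinh\beta .
\]
Hence the matrix with entries $\psi(s_{jk})-\psi(\theta_j/2)-\psi(\theta_k/2)$ is positive semidefinite. Its entrywise product with $P$ is $P-\Lambda_\Theta P-\Psi P-P\Psi$, where $\Psi=\psi(\Theta/2)$. Finally, $0\le\psi\le1$ on $[-\pi/2,\pi/2]$.
\end{proof}

The cost need not be convex on $\cH$. The next inequality takes the place of strong convexity. The point $Y$ in it ranges over the whole manifold.

\begin{proposition}\label{prop:growth}
If the data lie in $\cH_\gamma$ and $X\in\cH_\beta$, then for every $Y\in M$,
\begin{equation}\label{eq:growth}
f(Y)\ge f(X)-\Big(1+\frac1\beta\Big)\|\nabla f(X)\|\,\|Y-X\|+\frac\gamma2\|Y-X\|^2 .
\end{equation}
\end{proposition}

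\begin{proof}
Keep the notation of Proposition \ref{prop:order}. We have $\beta I\preceq P\preceq I$ and $\|E\|\le\|\bar\Theta\|$. Let $\mathcal{L}(B)=\frac12(PB+BP)$. Its inverse is
\[
\mathcal{L}^{-1}(A)=2\int_0^\infty e^{-sP}Ae^{-sP}\,ds .
\]
This map preserves the semidefinite order, and its norm with respect to $\|\cdot\|$ is at most $1/\beta$.

By Theorem \ref{thm:comparison}, $\Phi(A)=\langle A^{1/2},\Lambda A^{1/2}\rangle$ is convex. It is also homogeneous of degree one, so it dominates its differential at $P^2$. The differential of the square root at $P^2$ is $\frac12\mathcal{L}^{-1}$. Thus, with $W$ as in Theorem \ref{thm:comparison},
\begin{align*}
\langle W,\Lambda W\rangle=\Phi(W^2)&\ge\langle\mathcal{L}^{-1}(\Lambda P),W^2\rangle\\
&\ge\langle\gamma P^{-1}+\mathcal{L}^{-1}(E),W^2\rangle
\ \ge\ \gamma\|W\|^2-\frac2\beta\|\bar\Theta\|\,\|W\| .
\end{align*}
Here we used \eqref{eq:order} and $\|W\|_\infty\le2$. Insert this in the weighted average of \eqref{eq:comparison}, and note that $\|\im(X^*Y)\|\le\|Y-X\|=\|W\|$.
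\end{proof}

\subsection{Convergence result}\label{sec:conv}

\begin{theorem}\label{thm:matrix}
Let $M$ be admissible, and suppose the data lie in $\cH_\gamma$. This holds with $\gamma=\cos\rho$ if $\angle(O,U_l)\le\rho<\pi/2$ for some $O\in M$ and all $l$.
\begin{enumerate}
\item There is a unique global center $\bar X$. It lies in $\cH$, it is the only zero of $\nabla f$ in $\cH$, and
\[
f(Y)\ge f^*+\tfrac\gamma2\|Y-\bar X\|^2\qquad(Y\in M).
\]
\item Let $0<t\le\gamma/13$ and $X^0\in\cH_{\gamma/2}$; for instance, $X^0$ may be any data point. Then the iterates \eqref{eq:gd} remain in $\cH_{\gamma/2}$, and
\[
\tfrac\gamma2\|X^k-\bar X\|^2\le f(X^k)-f^*\le\Big(1-\frac{t\gamma^3}{9}\Big)^k\big(f(X^0)-f^*\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that a step preserves $\cH_{\gamma/2}$. Let $X\in\cH_{\gamma/2}$. The matrix $\re(Z^*Xe^{it\bar\Theta})$ is unitarily similar to
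\[
P(t)=\re\big(e^{it\bar\Theta/2}Z^*Xe^{it\bar\Theta/2}\big).
\]
We have $P(0)=P$, $P'(0)=-E$ and $\|P''(t)\|_\infty\le\|\bar\Theta\|_\infty^2\le\pi^2$. By \eqref{eq:order},
\[
P(t)\succeq(1-t)P+t(\Psi P+P\Psi)+\big(t\gamma-\tfrac12\pi^2t^2\big)I .
\]
With $\tau=t/(1-t)$, the first two terms on the right add up to
\[
(1-t)\big[(I+\tau\Psi)P(I+\tau\Psi)-\tau^2\Psi P\Psi\big]\succeq\Big((1-t)\frac\gamma2-\frac{t^2}{1-t}\Big)I .
\]
Since $t\le\gamma/13$ and $\pi^2/2+13/12<13/2$, we get $P(t)\succeq\frac\gamma2I$.

Next take $\beta=\gamma/2$ in \eqref{eq:growth} and minimize the right side over $\|Y-X\|$. As $1+2/\gamma\le3/\gamma$, this gives
\[
f(X)-f^*\le\frac{9}{2\gamma^3}\|\nabla f(X)\|^2\qquad(X\in\cH_{\gamma/2}).
\]
Together with \eqref{eq:descent}, this proves the stated decay of $f(X^k)-f^*$. By compactness, $\cH_{\gamma/2}$ therefore contains a global center $\bar X$, and $\nabla f(\bar X)=0$. Inequality \eqref{eq:growth} at $\bar X$ gives the quadratic growth, and hence uniqueness. Every zero of $\nabla f$ in $\cH$ lies in some $\cH_\beta$, so \eqref{eq:growth} shows that it is a global center. It therefore equals $\bar X$.
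\end{proof}

\begin{remark}[Size of the region]
Let $M$ be $U(n)$, $SO(n)$ or a Grassmannian, and let $r$ be its rank. In terms of the $r$ angles that describe the position of a point relative to $O$, the hemisphere of $O$ is a cube, and $B(O,r_{\mathrm{cx}})$ is the inscribed ball. On a Grassmannian with principal angles $\beta_j$, the two conditions are
\[
\max_j\beta_j<\frac\pi4\qquad\text{and}\qquad\Big(\sum_j\beta_j^2\Big)^{1/2}<\frac\pi4 .
\]
The corners of the cube are at distance $\sqrt r\,r_{\mathrm{cx}}$ from $O$, which is half the diameter of $M$. The algorithm needs a lower bound on $\gamma$, but it does not need $O$ or $Z$.
\end{remark}

\begin{remark}[$L^p$ centers]
For $2<p<\infty$ and data in $\cH_\gamma$, the cost $f_p=\frac1p\sum_lw_ld^p(\cdot,U_l)$ also has a unique global minimizer, which is its only critical point in $\cH$. To see this, assume that the data are not all equal. Then $\nabla f_p(X)$ is a positive multiple of the gradient of the quadratic cost with weights proportional to $w_ld^{p-2}(X,U_l)$. Short steps for that cost preserve $\cH_{\gamma/2}$, so a minimizer of $f_p$ over $\cH_{\gamma/2}$ is critical. By Theorem \ref{thm:matrix}, any critical point $X\in\cH$ is the strict global minimizer of its reweighted quadratic cost. By convexity of $s\mapsto s^{p/2}$, it is then the strict global minimizer of $f_p$.
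\end{remark}

\section{Convergence results on spheres for arbitrary data}\label{sec:sphere}

In this section $M=\mathbb{S}^n\subset\mathbb{R}^{n+1}$ with $n\ge2$, and the data are unrestricted.

\subsection{Local centers are nearly global}
Let $\Omega=\mathbb{S}^n\setminus\{-x_1,\dots,-x_N\}$. For $x\in\Omega$ put
\[
\theta_l=d(x,x_l),\qquad \lambda(x)=\sum_lw_l\,\bb(\theta_l)\le1 .
\]
At $s=\cos\theta$, the function $g(s)=\frac12\arccos^2s$ satisfies
\begin{equation}\label{eq:g}
g'(s)=-\frac{\theta}{\sin\theta},\qquad g''(s)=\frac{1-\bb(\theta)}{\sin^2\theta}\ge\frac13 .
\end{equation}
Also $(\theta_l/\sin\theta_l)\,x_l=\exp_x^{-1}x_l+\bb(\theta_l)x$. The tangent line inequality for $g$ therefore gives the scalar counterpart of Theorem \ref{thm:comparison}:
\begin{equation}\label{eq:scalar}
f(y)\ge f(x)+\langle\nabla f(x),y\rangle+\lambda(x)\big(1-\langle x,y\rangle\big)\qquad(x\in\Omega,\ y\in\mathbb{S}^n).
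\end{equation}
The Hessian of $\frac12d^2(\cdot,x_l)$ has eigenvalue $1$ in the radial direction and $\bb(\theta_l)$ in the other $n-1$ directions. Hence
\begin{equation}\label{eq:hess}
\Hess f(x)=\lambda(x)I+\Sigma,\qquad\Sigma\succeq0,\qquad\tr\Sigma=1-\lambda(x).
\end{equation}
So the number $\lambda(x)$ that controls the global bound \eqref{eq:scalar} also determines the Laplacian of $f$.

\begin{proposition}\label{prop:local}
Every local center $x$ satisfies $f(x)\le f^*+2/(n-1)$. The constant $2$ is asymptotically sharp.
\end{proposition}

\begin{proof}
If $x=-x_l$ and $e$ is a unit tangent vector, then for small $s>0$,
\[
f(\exp_x(se))+f(\exp_x(-se))-2f(x)\le-2\pi w_ls+O(s^2)<0 .
\]
So a local center lies in $\Omega$. There $\nabla f(x)=0$ and $0\le\tr\Hess f(x)=1+(n-1)\lambda(x)$. The bound now follows from \eqref{eq:scalar}.

For sharpness, take the $2n$ points $\cos\theta\,e_{n+1}\pm\sin\theta\,e_j$, $j\le n$, with equal weights. By symmetry and \eqref{eq:hess}, $e_{n+1}$ is a local center whenever $\bb(\theta)>-1/(n-1)$. This allows $f(e_{n+1})-f(-e_{n+1})=\pi(\theta-\pi/2)$ to be $(2-o(1))/n$.
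\end{proof}

\subsection{Convergence from a random initial point}
Proposition \ref{prop:local} does not bound the time that gradient descent spends near saddles or antipodes. We bound it by showing that the iteration is injective, and that it expands volume along every long trajectory whose cost stays high.

\begin{theorem}\label{thm:sphere}
Let the data and weights on $\mathbb{S}^n$ be arbitrary, let $0<t\le1/8$, and let $x^0$ be uniformly distributed. Almost surely all iterates \eqref{eq:gd} are defined, and for every $k\ge1$,
\[
\mathbb{P}\Big[f(x^k)-f^*>\frac{6}{n-1}+\frac{8}{\sqrt{tk}}\Big]\le e^{-n\sqrt{tk}} .
\]
\end{theorem}

\begin{proof}
For $x\in\Omega$ put $v=-t\nabla f(x)$, $\sigma=\|v\|\le\pi t$ and $T(x)=\exp_xv$.

\emph{Step 1: $T$ is injective.} Fix $x\in\Omega$, and put $z=T(x)$ and $G_z=\frac12d^2(\cdot,z)-tf$. Let $y=\exp_x(\delta e)$ with $\|e\|=1$ and $0<\delta\le\pi$. Apply \eqref{eq:scalar} to the single data point $z$, and apply \eqref{eq:upper} to $f$. Using \eqref{eq:elem}, we get
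\begin{align*}
G_z(y)-G_z(x)&\ge(\delta-\sin\delta)\langle v,e\rangle+\bb(\sigma)(1-\cos\delta)-\tfrac t2\delta^2\\
&\ge\Big(\bb\big(\tfrac\pi8\big)-\tfrac{3\pi^2}{32}\Big)(1-\cos\delta)>0,
\end{align*}
since $\bb(\pi/8)>0.94$ and $3\pi^2/32<0.93$. Thus $x$ is the unique minimizer of $G_z$, and so is determined by $z$. It follows that only countably many initial points ever reach one of the antipodes $-x_l$.

\emph{Step 2: the Jacobian.} Let $H$ be the Hessian at $x$ of $\frac12d^2(\cdot,z)$, so $H\succeq\bb(\sigma)I$. Differentiating the identity $-\exp_x^{-1}T(x)=t\nabla f(x)$ gives
\[
dT_x=(d\exp_x)_v\circ\big(H-t\Hess f(x)\big).
\]
Put $a=\bb(\sigma)-t\lambda(x)$. By \eqref{eq:hess}, the second factor is at least $aI-t\Sigma$, and $a-t\tr\Sigma=\bb(\sigma)-t>0$. The inequality $\prod_j(1-u_j)\ge1-\sum_ju_j$ for $u_j\in[0,1]$ shows that its determinant is at least $a^{n-1}(\bb(\sigma)-t)$. Moreover,
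\[
\bb(\sigma)-t\ge1-t-\tfrac12\pi^2t^2\ge e^{-2t}\qquad(t\le1/8).
\]
Therefore
\begin{equation}\label{eq:jac}
|\det dT_x|\ge e^{-2t}J(x)^{n-1},\qquad J(x)=\frac{\sin\sigma}{\sigma}\big(\bb(\sigma)-t\lambda(x)\big).
\end{equation}

\emph{Step 3: high cost forces expansion.} Suppose $f(x)-f^*>\varepsilon>0$. Then $\varepsilon<5$, because $f\le\pi^2/2$. Write $\zeta=\|\nabla f(x)\|$ and $\lambda=\lambda(x)$. Minimizing the right side of \eqref{eq:scalar} over $y$ gives $\varepsilon<\sqrt{\zeta^2+\lambda^2}-\lambda$. Consequently
\[
\lambda\le\lambda':=\min\Big\{1,\ \frac{\zeta^2}{2\varepsilon}-\frac\varepsilon2\Big\}.
\]
Thus $a\ge1-t\lambda'-\sigma^2/2=1+p-q$, where $p=t\varepsilon/2\le1/3$ and
\[
0\le q\le\frac{t\zeta^2}{2\varepsilon}+\frac{t^2\zeta^2}{2},\qquad 1+p-q\ge\frac34 .
\]
It follows that $\log a\ge\log(1+p)-\frac43q\ge\frac34p-\frac43q$. Since $\log(\sin\sigma/\sigma)\ge-\sigma^2/3$ and $t\le5/(8\varepsilon)$, we obtain
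\[
\log J(x)\ge\frac38t\varepsilon-\frac{2t\zeta^2}{3\varepsilon}-t^2\zeta^2\ge\frac38t\varepsilon-\frac{4t\zeta^2}{3\varepsilon}.
\]
By \eqref{eq:descent}, the costs along a trajectory decrease, and $\sum_jt\|\nabla f(x^j)\|^2\le\frac{16}{15}\cdot\frac{\pi^2}2<6$. Hence
\begin{equation}\label{eq:sumJ}
f(x^k)-f^*>\varepsilon\quad\Longrightarrow\quad\sum_{j<k}\log J(x^j)\ge\frac38tk\varepsilon-\frac8\varepsilon .
\end{equation}

\emph{Step 4: comparing volumes.} Take $\varepsilon=6/(n-1)+8/\sqrt{tk}$. Let $\mathcal{B}$ be the open set of initial points for which $x^k$ is defined and $f(x^k)-f^*>\varepsilon$. On $\mathcal{B}$, \eqref{eq:jac} and \eqref{eq:sumJ} give
\[
\log|\det d(T^k)|\ge(n-1)\Big(\frac38tk\varepsilon-\frac8\varepsilon\Big)-2tk\ge2(n-1)\sqrt{tk}\ge n\sqrt{tk}.
\]
Since $T^k$ is injective, $e^{n\sqrt{tk}}\,\mathrm{vol}(\mathcal{B})\le\mathrm{vol}(T^k\mathcal{B})\le\mathrm{vol}(\mathbb{S}^n)$.
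\end{proof}

\begin{remark}[Closed hemispheres]
The term $6/(n-1)$ disappears if $\langle o,x_l\rangle\ge0$ for some unit vector $o$ and all $l$. Such an $o$ always exists when $N\le n+1$. Indeed, the formula for $\exp_x^{-1}x_l$ preceding \eqref{eq:scalar} then gives $\langle o,T(x)\rangle\ge J(x)\langle o,x\rangle$. Since $\langle o,x^k\rangle\le1$, \eqref{eq:sumJ} shows that every $x^0$ with $\langle o,x^0\rangle>0$ satisfies
\[
f(x^k)-f^*\le\frac{8}{\sqrt{tk}}+\frac{3}{tk}\log\frac1{\langle o,x^0\rangle}.
\]
This bound is uniform in the data. It covers the elongated configurations for which \cite{ATV} observed that the linear rate degenerates.
\end{remark}

\section{On the spread of the data and the hardness of the problem}\label{sec:hard}

In this section the dimension is part of the input, and the weights and the real and imaginary parts of the data are rational. We prove hardness of approximating the value $f^*$. Since $f$ can be evaluated efficiently to the required precision, this implies hardness of finding an approximate minimizer.

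\subsection{Matrix manifolds}
By the triangle inequality, the best data point has cost at most $4f^*$. So for fixed $\rho<\pi/2$, Theorem \ref{thm:matrix} reaches cost $(1+\varepsilon)f^*$ in $O(\log(1/\varepsilon))$ steps, in every dimension. Beyond $\pi/2$, even a fixed relative accuracy is out of reach.

\begin{theorem}\label{thm:hardmatrix}
For every $\rho>\pi/2$ there is $c>0$ with the following property. On each of the families $U(m)$, $SO(2m)$ and $\mathrm{Gr}(m,\mathbb{R}^{2m})$, it is NP-hard to approximate $f^*$ within a factor $1+c$, even when a point $O$ with $\angle(O,U_l)\le\rho$ for all $l$ is given.
\end{theorem}

We treat the three families together. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, with $\sigma_2$ imaginary and $\sigma_3$ diagonal. Put $\sigma_0=I_2$ and $\sigma_{jk}=\sigma_j\otimes\sigma_k$. Multiply the Grassmannian of Example \ref{ex:spaces} on the left by $R_0=I_m\otimes\sigma_3$. Each manifold $M$ then contains $\pm I$ and lies in $U(n)$ with $n=\nu m$, where $\nu=1,2,2$ respectively.

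Let $i\mm$ be the tangent space at $I$. In the three cases, $\mm$ consists of all Hermitian matrices, the imaginary ones, and the imaginary ones that anticommute with $R_0$. In each case $\im Y\in\mm$ for all $Y\in M$.

For $s\in\mathbb{R}^m$, let $\Dg(s)\in\mm$ be $\mathrm{diag}(s)$ in the first case and $\mathrm{diag}(s)\otimes\sigma_2$ in the other two. For a Hermitian matrix $S$, define $s(S)$ by requiring that $\Dg(s(S))$ be the orthogonal projection of $S$ on the range of $\Dg$. Then $\nu|s(S)|^2\le\|S\|^2$ and $|s(S)_a|\le\|S\|_\infty$.

\begin{proposition}\label{prop:matching}
Let $A$ be the adjacency matrix of a perfect matching of $\{1,\dots,m\}$. One can construct in polynomial time a list of matrices $D\in\mm$ with entries in $\{0,\pm1,\pm i\}$ such that $D^2=I$ and $D\Dg(s)D=\Dg(As)$ for all $s$. Moreover, the average over the list satisfies
\[
\mathbb{E}\,\tr(DSDS)\ge\nu\,s(S)^{T}A\,s(S)\qquad(S\in\mm).
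\]
\end{proposition}

\begin{proof}
Each edge $e=\{a,b\}$ of the matching determines a diagonal block of size $2\nu$. The table gives an orthogonal basis for the possible blocks of a matrix in $\mm$. It also gives a set of matrices $D'$, and the factors by which the average of $S\mapsto D'SD'$ over that set multiplies the basis elements.
\[
\begin{array}{l|l|l|l}
M&\text{basis}&D'&\text{factors}\\\hline
U(m)&\sigma_0,\sigma_3,\sigma_1,\sigma_2&\sigma_1,\sigma_2&1,-1,0,0\\
SO(2m)&\sigma_{02},\sigma_{32},\sigma_{12},\sigma_{20},\sigma_{21},\sigma_{23}&\sigma_{12},\sigma_{20}&1,-1,0,0,1,1\\
\mathrm{Gr}(m,\mathbb{R}^{2m})&\sigma_{02},\sigma_{32},\sigma_{12},\sigma_{21}&\sigma_{12}&1,-1,1,1
\end{array}
\]
Take $D=\bigoplus_e\xi_eD'$. Here $D'$ runs over its set, and the sign vector $\xi$ runs over the rows of a Sylvester--Hadamard matrix of order $O(m)$, restricted to $m/2$ distinct columns. Then $D^2=I$, and the first two factors give $D\Dg(s)D=\Dg(As)$.

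Since $\mathbb{E}\,\xi_e\xi_{e'}=0$ for $e\ne e'$, only the diagonal blocks of $S$ contribute to $\mathbb{E}\tr(DSDS)$. In the block of $e$, the first two coefficients of $S$ are $(s_a\pm s_b)/2$, and every basis element has squared norm $2\nu$. The remaining factors are nonnegative, so the block contributes at least $2\nu s_as_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardmatrix}]
\emph{The graph.} There is a constant larger than $1$ within which it is NP-hard to approximate the maximum cut of a $3$-regular graph \cite{BK}. Given such a graph on $m/2$ vertices, color its edges properly with five colors, greedily. Take two disjoint copies of the graph. Complete each color class to a perfect matching by joining every uncovered vertex to its twin. Let $A_1$ be the average of the five adjacency matrices, and put
\[
\mu=\frac1m\min_{s\in[-1,1]^m}s^TA_1s .
\]
The form is affine in each coordinate, so the minimum is attained at a sign vector. An optimal sign vector uses a maximum cut in one copy and its negative in the other. Its coordinates sum to zero, and $\mu=-1+8u_0/(5m)$, where $u_0$ is the number of edges missed by a maximum cut. Hence it is NP-hard to approximate $\mu$ within some absolute additive constant $c_0>0$.

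Decompose the complete graph on $m$ vertices into $m-1$ perfect matchings. Their average adjacency matrix is $A_0=(\mathbf{1}\mathbf{1}^T-I)/(m-1)$.

\emph{The data.} Fix $\theta\in(0,\pi/2)$ with rational sine and cosine and $\pi-\theta\le\rho$. Let $\tau,\varepsilon\in(0,1/4]$ be rational constants, to be chosen below, and put $\kappa=5\varepsilon/\cos\theta$. Define a distribution of matrices $D$ as follows. With probability $\tau$ choose uniformly one of the five matchings, and otherwise one of the $m-1$ matchings. Then choose $D$ uniformly from its list in Proposition \ref{prop:matching}. The data are:
\begin{itemize}
\item the points $\pm iD=e^{\pm i\pi D/2}$, each with half the probability of $D$ as its weight;
\item the point $-I$, with weight $\varepsilon$;
\item the two points $e^{\pm i\theta\Dg(\mathbf{1})}$, each with weight $\kappa/2$.
\end{itemize}
All of them are within operator angle $\rho$ of $O=-I$. Let $F=(1+\varepsilon+\kappa)f$ be the cost with these unnormalized weights, and let $F^*$ be its minimum. Put $\bar A=(1-\tau)A_0+\tau A_1$.

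We have $\frac12d^2(Y,U)=\tr g(\re(U^*Y))$ and $g(s)+g(-s)=\pi^2/4+\arcsin^2s$. So the first group of data contributes
\begin{equation}\label{eq:pairs}
\frac{\pi^2n}{8}+\frac12\,\mathbb{E}\,\tr\arcsin^2\big(\im(DY)\big).
\end{equation}

\emph{Lower bound.} Let $Y\in M$, and write $\im Y=\pi\varepsilon S$ and $s=s(S)$. The component of $\im(DY)$ that commutes with $D$ is $\frac{\pi\varepsilon}2(DS+SD)$. The rest anticommutes with $D$ and is orthogonal to it. Since $\arcsin^2x\ge x^2$, the second term of \eqref{eq:pairs} is at least $\frac14\pi^2\varepsilon^2(\|S\|^2+\nu s^T\bar As)$.

Let $\delta_j\in[0,\pi]$ be the absolute values of the angles of $Y$. The data point $-I$ contributes at least $-\pi\varepsilon\sum_j\delta_j$ to $F(Y)-F(I)$. By Theorem \ref{thm:comparison} at $X=I$, the last two data points contribute at least
\[
\kappa\,\bb(\theta)\sum_j(1-\cos\delta_j)\ge5\varepsilon\sum_j(1-\cos\delta_j).
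\]
By \eqref{eq:elem}, the sum of these contributions is at least $-\pi\varepsilon\sum_j\sin\delta_j=-\pi^2\varepsilon^2\|S\|_1$. Hence
\begin{equation}\label{eq:reduced}
\frac{F(Y)-F(I)}{\pi^2\varepsilon^2}\ge\frac14\|S\|^2-\|S\|_1+\frac\nu4s^T\bar As .
\end{equation}
Choose a Hermitian unitary $V$ with $\tr(VS)=\|S\|_1$, and put $r=\|S-2V\|$. Then $\frac14\|S\|^2-\|S\|_1=\frac14r^2-n$. Since $s(V)\in[-1,1]^m$, $\nu|s-2s(V)|^2\le r^2$ and $\|A_1\|_\infty\le1$, we have
\[
\nu s^TA_1s\ge4n\mu-4\sqrt n\,r-r^2,\qquad
\nu s^TA_0s\ge-\frac{\|S\|^2}{m-1}\ge-\frac{8n+2r^2}{m-1}.
\]
For $m\ge9$, the right side of \eqref{eq:reduced} is therefore at least
\[
-n+\tau\mu n-\frac{2n}{m-1}+\frac{r^2}8-\tau\sqrt n\,r\ \ge\ n\Big(-1+\tau\mu-2\tau^2-\frac2{m-1}\Big).
\]

\emph{Upper bound.} Let $s$ be the optimal sign vector described above, so that $s^T\bar As\le\tau\mu m$. Put $\alpha=2\pi\varepsilon\le\pi/2$ and $Y=e^{i\alpha\Dg(s)}$. If $D$ belongs to the matching $A$, then
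\[
\im(DY)=\sin\alpha\cdot D\,\Dg\big(\tfrac12(s+As)\big).
\]
Its singular values are $0$ or $\sin\alpha$. So the second term of \eqref{eq:pairs} equals $\frac14\alpha^2(n+\nu s^T\bar As)$. The data point $-I$ contributes $\varepsilon n(\frac12\alpha^2-\pi\alpha)$ to $F(Y)-F(I)$. By \eqref{eq:upper}, the last two data points contribute at most $\frac12\kappa\alpha^2n$. Thus
\[
F(Y)-F(I)\le\pi^2\varepsilon^2n\,(-1+\tau\mu+2\varepsilon+2\kappa).
\]

\emph{Conclusion.} The two bounds give
\[
\Big|\frac{F^*-F(I)}{\pi^2\varepsilon^2n}+1-\tau\mu\Big|\le2\tau^2+\frac{2}{m-1}+2\varepsilon+2\kappa .
\]
Choose $\tau$, and then $\varepsilon$, so that the right side is below $c_0\tau/2$ for all large $m$. The number $F(I)$ is explicit, and $F^*\le F(I)=O(n)$. So for a sufficiently small constant $c$, an approximation of $F^*$ within a factor $1+c$ determines $\mu$ within $c_0$.
\end{proof}

\subsection{Spheres}
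The next theorem shows that the exponent of $n$ in Theorem \ref{thm:sphere} is optimal among polynomial-time algorithms. This is so even for data that barely leave a hemisphere.

\begin{theorem}\label{thm:hardsphere}
Fix $\rho>\pi/2$ and $\eta>0$. For data in a given ball of radius $\rho$ in $\mathbb{S}^n$, it is NP-hard to approximate $f^*$ within additive error $n^{-1-\eta}$.
\end{theorem}

\begin{proof}
Given a family of four-element subsets $C\subset\{1,\dots,m\}$, it is NP-complete to decide whether some $s\in\{\pm1\}^m$ satisfies $\sum_{j\in C}s_j=0$ for all $C$. This is the ``exactly two in four'' case of Schaefer's theorem \cite{Schaefer}. Repeated variables in a constraint can be eliminated, because two constraints that share three fresh variables force their fourth variables to be equal.

Let $n=m^q$ for a fixed integer $q\ge\max\{4,3/\eta\}$, and put $o=e_{n+1}$. Fix rationals $0<\alpha\le\beta$ with $\alpha^2+\beta^2=1$ and $\pi/2+\arcsin\alpha<\rho$, and put $L=6/\alpha^2$. The data, with unnormalized weights, are:
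\begin{itemize}
\item $\pm e_j$ for $j\le m$, and $\pm a_C$ with $a_C=\frac12\sum_{j\in C}e_j$, each with weight $1$;
\item $\pm e_j$ for $m<j<n$, each with weight $2$;
\item $-\alpha o\pm\beta e_n$, each with weight $L$, and $o$ with weight $2L\alpha$.
\end{itemize}
They lie in $B(o,\rho)$, and their total weight is $\omega=O(n)$.

Let $y=(y_1,\dots,y_{n+1})\in\mathbb{S}^n$. A pair $\pm a$ of unit weight contributes $\pi^2/4+\varphi(\langle a,y\rangle^2)$ to $\omega f(y)$, where
\[
\varphi(u)=\arcsin^2\sqrt u=u+u^2/3+\cdots
\]
has nonnegative Taylor coefficients. Thus $\varphi(u)\ge u$, $\varphi''\ge2/3$ and $\varphi'(1/m)\le\varphi'(1/4)<2$. It follows that
\[
\sum_{j\le m}\varphi(y_j^2)\ge m\,\varphi(1/m)-2\sum_{j>m}y_j^2+\frac13\sum_{j\le m}\Big(y_j^2-\frac1m\Big)^2 .
\]
The second group of data contributes a constant plus at least $2\sum_{m<j<n}y_j^2$. The third group has weighted vector sum zero. By \eqref{eq:g}, it contributes a constant plus at least
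\[
\tfrac L3(\beta^2y_n^2+\alpha^2y_{n+1}^2)\ge2(y_n^2+y_{n+1}^2).
\]
Altogether, with $F_0=\omega\pi^2/8+m\,\varphi(1/m)$,
\begin{equation}\label{eq:spheregap}
\omega f(y)\ge F_0+\frac13\sum_{j\le m}\Big(y_j^2-\frac1m\Big)^2+\sum_C\langle a_C,y\rangle^2 .
\end{equation}
If $s$ solves the instance, then $\omega f(y)=F_0$ at $y=(s/\sqrt m,0)$.

Suppose that there is no solution. If $\big||y_j|-m^{-1/2}\big|\le\frac14m^{-1/2}$ for all $j\le m$, then a set $C$ violated by the signs of $y$ has $|\langle a_C,y\rangle|\ge\frac12m^{-1/2}$. Otherwise $|y_j^2-1/m|\ge1/(4m)$ for some $j\le m$. In both cases \eqref{eq:spheregap} gives $\omega f(y)\ge F_0+1/(48m^2)$.

So $f^*=F_0/\omega$ for solvable instances, and $f^*\ge F_0/\omega+1/(48m^2\omega)$ for the others. For large $m$ this gap exceeds $3n^{-1-\eta}$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

On rotation groups, unitary groups and Grassmannians, the spread of the data should be measured in the operator norm, and the tractable range ends at $\pi/2$. On spheres, arbitrary data can be averaged to accuracy $O(1/n)$, and no smaller power of $n$ is achievable efficiently under standard complexity assumptions. In both cases constant step-size gradient descent attains the limit.

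We do not claim that the step-size bounds $\gamma/13$ and $1/8$, or the rates, are optimal. In particular, Theorems \ref{thm:matrix} and \ref{thm:sphere} do not cover the popular choice $t=1$. The proofs also use the specific geometry of these spaces. It would be interesting to find an analogue of Theorem \ref{thm:comparison} for Stiefel and flag manifolds, where the distance has no comparable spectral formula.

\end{document}
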